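\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\gd}{\mathfrak g}
\newcommand{\pd}{\partial}
\title{On Energy Distribution of Space-times with and without Symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Different energy-momentum complexes are known to give the same energy
distribution for Kerr-Schild metrics and for some special solutions. We
determine how far this agreement extends when no symmetry is assumed. The
Einstein, Tolman, Landau-Lifshitz, Bergmann-Thomson, Papapetrou, Weinberg and
M\o ller prescriptions define six energy densities, since the first two are
identical. Near every event of every analytic space-time, any five of the six
are equal in suitable, almost inertial, coordinates. Any four can be given
arbitrary analytic values. The number five is optimal: for a generic metric no
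coordinates make all six agree on an open set. We also prove a local form of
the Cooperstock hypothesis on tubes around timelike geodesics. For the black
plane and the black string we give explicit coordinates in which all these
complexes except M\o ller's agree in every component.
\end{abstract}

\section{Introduction}

General relativity has had an energy conservation law from its beginning, but
it has never had an agreed energy density for the gravitational field.
Einstein's expression is not a tensor. Already in 1918 Schr\"odinger found
coordinates in which it vanishes outside a spherical mass, and Bauer found
coordinates in which it does not vanish in flat space-time \cite{SB}.

\medskip

Different conclusions have been drawn from this. Misner, Thorne and Wheeler
\cite{MTW} reject a local gravitational energy. Cooperstock \cite{Coop}
proposed that energy is local and resides only where the energy-momentum
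tensor is non-zero. Chang, Nester and Chen \cite{CNC} interpret the complexes
quasi-locally, as boundary terms of the Hamiltonian.

\medskip

Other complexes are due to Tolman \cite{Tolman}, Landau and Lifshitz
\cite{LL}, Bergmann and Thomson \cite{BT}, Papapetrou \cite{Pap}, Weinberg
\cite{Wein} and M\o ller \cite{Moller}. A common argument in their favour is
that they often agree. Extending work of G\"urses and G\"ursey \cite{GG},
Aguirregabiria, Chamorro and Virbhadra \cite{ACV} proved that the Einstein,
Tolman, Landau-Lifshitz, Papapetrou and Weinberg complexes coincide for
Kerr-Schild metrics. Virbhadra \cite{Vir} found that they disagree for the
general spherically symmetric metric in Schwarzschild Cartesian coordinates,
and he asked whether the coincidences are accidental. Mirshekari and Abbassi
\cite{MA}, following Halpern \cite{Halpern}, examined the black plane and the
black string. They obtained equal Einstein and Tolman energies and a different
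M\o ller energy, and they read their results as support for the Cooperstock
hypothesis.

\medskip

For arbitrary metrics, the strongest agreement result known to us is that of
Chen, Liu and Nester \cite{CLN}. If the metric components take their Minkowski
values on a closed 2-surface, all the above prescriptions except M\o ller's
assign the same energy to that surface. This concerns one surface at a time
and does not give a common distribution. In Riemann normal coordinates the
distributions differ even in vacuum \cite{SNC}. Beltr\'an Jim\'enez,
Heisenberg and Koivisto \cite{BHK} propose to work in frames where Einstein's
pseudotensor vanishes. They assert that such frames exist, but give no proof
for open regions of a general space-time.

\medskip

Here we treat the coordinates as unknowns and the agreement of the energy
densities as a system of differential equations. The tools, the
Cauchy-Kovalevskaya theorem and the counting of Taylor coefficients, are
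classical. The work lies in finding the rank of the system. In section 2 we
prove that any five of the six distinct densities can be made equal in every
analytic space-time, that any four can be prescribed, and that a local form of
the Cooperstock hypothesis always holds. In section 3 we prove that the
numbers five and four cannot be increased. Section 4 returns to the black
plane and the black string, and section 5 contains our conclusions. Higher
dimensions are treated in the Appendix.\\\\
\textit{Conventions:} $c=G=1$ and $\eta=\mathrm{diag}(-1,1,1,1)$. Greek
indices run over $0,\dots,3$, the indices $i,\dots,n$ over $1,2,3$, and $a,b$
over $1,2$. Repeated indices are summed wherever they stand. A cosmological
term is counted as part of $T_{\mu\nu}=G_{\mu\nu}/8\pi$. Analytic means real
analytic, and the $k$-jet of a function at a point is the list of its
derivatives of orders $0,\dots,k$ there.

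\section{Analytic Space-times}

In a chart $x^\mu$ put $J=\sqrt{-g}$, $\gd^{\mu\nu}=Jg^{\mu\nu}$ and
\begin{equation}\label{lambda}
\lambda^{\mu\nu\rho}
=\pd_\sigma(\gd^{\mu\nu}\gd^{\rho\sigma}-\gd^{\mu\rho}\gd^{\nu\sigma}).
\end{equation}
The energy densities of matter plus gravity are the time-time components of
the complexes. They are listed in Table \ref{tab}; the full complexes are
collected in \cite{ACV,CLN}. Tolman's complex is identically equal to
Einstein's \cite{Tolman,Moller,Vir}, so these two agree for every metric in
every chart. Each density is a spatial divergence. Equal densities therefore
give equal surface integrals over the boundary of every compact region of a
slice $x^0=\mathrm{const}$.

\begin{table}[ht]
\centering
\caption{Energy densities}\label{tab}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|c|c|}
\hline
Prescription & $X$ & $16\pi e_X$\\ \hline
Einstein, Tolman & $E$ & $-\pd_i(J^{-1}g_{0\alpha}\lambda^{\alpha0i})$\\
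Landau-Lifshitz & $L$ & $\pd_i\lambda^{00i}$\\
Bergmann-Thomson & $B$ & $\pd_i(J^{-1}\lambda^{00i})$\\
Weinberg & $W$ & $\pd_i\pd_jg_{ij}-\pd_i\pd_ig_{jj}$\\
Papapetrou & $P$ & $\pd_i\pd_i\gd^{00}-\pd_i\pd_j\gd^{ij}$\\
M\o ller & $M$ &
$-2\pd_i[Jg^{0\alpha}g^{i\beta}(\pd_\alpha g_{0\beta}-\pd_\beta g_{0\alpha})]$\\
\hline
\end{tabular}
\end{table}

Each of $e_E,e_L,e_B,e_W$ is a curvature term plus a quadratic form in the
first derivatives of the metric. For the first three this is the usual
splitting into a matter part and a pseudotensor, and the curvature terms are
$-JT_0{}^0$, $J^2T^{00}$ and $JT^{00}$. For the fourth, the coordinate formula
for the Riemann tensor gives
\begin{equation}\label{W}
16\pi e_W=R_{ijij}+g^{\alpha\beta}
(\Gamma_{\alpha,ii}\Gamma_{\beta,jj}-\Gamma_{\alpha,ij}\Gamma_{\beta,ij}),
\end{equation}
where $\Gamma_{\alpha,\mu\nu}=g_{\alpha\beta}\Gamma^\beta_{\mu\nu}$. At a
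point where $g=\eta$ we have $R_{ijij}=2G_{00}$, so all four densities have
the same curvature term $T_{00}$ there.

\medskip

Now fix an analytic chart $y^\alpha$, with metric components
$\hat g_{\alpha\beta}$, and look for a new chart in the form $y=\phi(x)$. Then
\begin{equation}\label{pull}
g_{\mu\nu}=\hat g_{\alpha\beta}(\phi)\,\pd_\mu\phi^\alpha\pd_\nu\phi^\beta,
\qquad
\pd_\mu\pd_\nu\phi^\alpha=\Gamma^\rho_{\mu\nu}\pd_\rho\phi^\alpha
-\hat\Gamma^\alpha_{\beta\gamma}\pd_\mu\phi^\beta\pd_\nu\phi^\gamma .
\end{equation}
At one point the derivatives $\pd_\rho g_{\mu\nu}$ can thus be given any
values by a choice of the second derivatives of $\phi$. Curvature is a tensor,
so its components involve only $\phi$ and $\pd\phi$. Hence $e_E,e_L,e_B,e_W$
are of second order in $\phi$. The densities $e_P,e_M$ are of third order and
are linear in the third derivatives.

\medskip

Let $\omega$ be a constant. Put $s=x^3+\omega x^0$ and
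$\xi_\mu=\pd_\mu s=(\omega,0,0,1)$, and use $(x^0,x^1,x^2,s)$ as independent
variables. The symbols $\pd_\mu$ keep their original meaning. If
$v^\rho\pd_\rho\phi$ is added to $\pd_s^2\phi$, and the rest of the 2-jet is
kept fixed, then (\ref{pull}) gives
\begin{equation}\label{var}
\delta(\pd_\rho g_{\mu\nu})=\xi_\rho(\xi_\mu v_\nu+\xi_\nu v_\mu).
\end{equation}
Adding it to $\pd_s^3\phi$ instead gives
\begin{equation}\label{var3}
\delta(\pd_\rho\pd_\sigma g_{\mu\nu})
=\xi_\rho\xi_\sigma(\xi_\mu v_\nu+\xi_\nu v_\mu).
\end{equation}
The \textit{row} of a second-order equation is its first variation under
(\ref{var}). The row of a third-order equation is its variation under
(\ref{var3}). A row is a linear form in $v$, and $r_X$ denotes the row of
$16\pi e_X$.

\begin{lemma}\label{CK}
Consider four analytic equations for $\phi$, each either of second order, or
of third order and linear in the third derivatives. Let $C$ be a point or a
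compact segment in the hyperplane $s=0$, and let $\phi_0$ be an analytic
diffeomorphism defined near $C$. Suppose that at the points of $C$ the map
$\phi_0$ satisfies the second-order equations and the four rows are linearly
independent. Then near $C$ there is an analytic diffeomorphism $\phi$ which
satisfies all four equations and has the same 2-jets as $\phi_0$ on $C$.
\end{lemma}

\begin{proof}
Let $A$ be the matrix of rows of the second-order equations, evaluated on
$\phi_0$. On $s=0$ prescribe
\[
\phi=\phi_0,\qquad \pd_s\phi=\pd_s\phi_0,\qquad
\pd_s^2\phi=\pd_s^2\phi_0+(A^T\zeta)^\rho\pd_\rho\phi_0 .
\]
The matrix $AA^T$ is invertible near $C$. By the implicit function theorem
there is a unique small analytic $\zeta(x^0,x^1,x^2)$, vanishing on $C$, for
which the second-order equations hold on $s=0$ near $C$.

Replace each second-order equation by its $s$-derivative. All four equations
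are now linear in the third derivatives, and the coefficients of $\pd_s^3\phi$
are given by the four rows. We can therefore solve for $\pd_s^3\phi$ in terms
of derivatives of total order at most three and of order at most two in $s$.
The Cauchy-Kovalevskaya theorem gives a unique analytic solution near each
point of $C$, and by uniqueness these solutions fit together. The original
second-order equations hold because they hold at $s=0$ and their
$s$-derivatives vanish. Finally, $\phi$ is injective on the compact set $C$
and has invertible differential there, so it is a diffeomorphism near $C$.
\end{proof}

\subsection{Energy Distribution}

We first calculate the four second-order rows for $\omega=0$, at a point where
$g=\eta$. In any chart $-\lambda^{00i}$ is the divergence of the cofactor
matrix of $(g_{ij})$. With $g_{ij}=\delta_{ij}+h_{ij}$, this matrix is
\begin{equation}\label{cof}
\delta_{ij}+(\delta_{ij}h_{kk}-h_{ij})
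+\tfrac12\delta^{ikl}_{jmn}h_{km}h_{ln},
\end{equation}
where $\delta^{ikl}_{jmn}$ is the generalized Kronecker symbol. At our point
Table \ref{tab} therefore gives
\begin{align}
16\pi(e_L-e_W)&=-\delta^{ikl}_{jmn}\,\pd_ig_{km}\,\pd_jg_{ln},\nonumber\\
16\pi(e_B-e_L)&=-\lambda^{00i}\pd_iJ,\label{diffs}\\
16\pi(e_E-e_B)&=-\lambda^{00i}\pd_ig_{00}-\lambda^{j0i}\pd_ig_{0j},\nonumber
\end{align}
where
\begin{gather*}
\lambda^{00i}=\pd_jg_{ij}-\pd_ig_{jj},\qquad
\pd_iJ=\tfrac12\pd_i(g_{kk}-g_{00}),\\
\lambda^{j0i}=\pd_ig_{0j}-\pd_0g_{ij}+\delta_{ij}(\pd_0g_{kk}-\pd_kg_{0k}).
\end{gather*}
The variation (\ref{var}) adds $v_0$, $v_a$, $2v_3$ to $\pd_3g_{03}$,
$\pd_3g_{a3}$, $\pd_3g_{33}$, and changes no other first derivative. The only
Christoffel symbols that change are $\Gamma_{\alpha,33}$, which increase by
$v_\alpha$. Also
\[
\delta\lambda^{00a}=v_a,\quad \delta\lambda^{003}=0,\quad
\delta\lambda^{j0i}=v_0(\delta_{i3}\delta_{j3}-\delta_{ij}),\quad
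\delta(\pd_iJ)=\delta_{i3}v_3 .
\]
Substitution in (\ref{W}) and (\ref{diffs}) yields
\begin{align*}
r_W&=2\Gamma_{\alpha,aa}v^\alpha,\\
r_L-r_W&=2v^a(\pd_ag_{bb}-\pd_bg_{ab}),\\
r_B-r_L&=-v^a\pd_aJ-v^3(\pd_ag_{3a}-\pd_3g_{aa}),\\
r_E-r_B&=-v^a\pd_ag_{00}-v^0(2\pd_ag_{0a}-\pd_0g_{aa}).
\end{align*}
We write a row as the list of coefficients of $(v^0,v^3;v^a)$ and call the
last two entries its transverse part. Then
\begin{equation}\label{rows}
\begin{aligned}
r_W&=\bigl(p,\ q;\ 2\pd_bg_{ab}-\pd_ag_{bb}\bigr),\\
r_L&=\bigl(p,\ q;\ \pd_ag_{bb}\bigr),\\
r_B&=\bigl(p,\ q';\ \tfrac12\pd_a(g_{bb}-g_{33}+g_{00})\bigr),\\
r_E&=\bigl(0,\ q';\ \tfrac12\pd_a(g_{bb}-g_{33}-g_{00})\bigr),
\end{aligned}
\end{equation}
with $p=2\pd_ag_{0a}-\pd_0g_{aa}$, $q=2\pd_ag_{3a}-\pd_3g_{aa}$ and
$q'=\pd_ag_{3a}$.

Two properties of (\ref{rows}) will be used. First, $p,q,q'$ and the four
transverse parts can be given any values by a choice of $\pd g$. Second, no
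derivative $\pd_3g_{3\mu}$ occurs. The rows are therefore unchanged by
(\ref{var}), and so the four densities are exactly affine functions of $v$.

\medskip

The rows $r_P$ and $r_M$ vanish when $g=\eta$ and $\omega=0$. We calculate
them for general $\omega$, at a point where
\begin{equation}\label{geps}
g^{\mu\nu}=\mathrm{diag}(-1,1,1,1+\epsilon).
\end{equation}
For $\delta g_{\mu\nu}=\xi_\mu v_\nu+\xi_\nu v_\mu$ one has
$\delta\gd^{\mu\nu}=J(g^{\mu\nu}\xi_\rho v^\rho-\xi^\mu v^\nu-\xi^\nu v^\mu)$.
Since $\xi^0=-\omega$ and $\xi^3=1+\epsilon$, we obtain
\begin{equation}\label{rowsPM}
\begin{aligned}
r_P&=\delta\gd^{00}-\delta\gd^{33}=\epsilon J\,(v^3-\omega v^0),\\
r_M&=-2\omega J(\xi^0v^3-\xi^3v^0)
=2\omega J\,[(1+\epsilon)v^0+\omega v^3].
\end{aligned}
\end{equation}

\begin{theorem}\label{main}
Let $o$ be any event of an analytic space-time.
\begin{itemize}
\item[(a)] For any five of the six densities there is an analytic chart about
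$o$ in which these five are equal at every point.
\item[(b)] For any four of the six densities, and any four analytic functions
$F_X$ defined near $o$, there is an analytic chart about $o$ in which
$e_X=F_X$ for these four.
\end{itemize}
In both cases $g_{\mu\nu}-\eta_{\mu\nu}$ can be made as small as we please
throughout the chart. In case (a) the same holds for $\pd_\rho g_{\mu\nu}$.
\end{theorem}

\begin{proof}
In case (b) the equations are $e_X-F_X=0$. In case (a) they are $e_X-e_Y=0$,
where $Y$ is one of the five chosen labels other than $P$ and $M$. An equation
containing $e_P$ or $e_M$ is of third order, and its row is $r_P$ or $r_M$ up
to the factor $16\pi$. The other equations are of second order.

Put $u_t=(t,t^2)$. For $\epsilon=\omega=0$, choose $\pd g$ at the origin so
that
\begin{equation}\label{choice}
r_W=(1,1;u_1),\quad r_L=(1,1;u_2),\quad r_B=(1,0;u_4),\quad r_E=(0,0;u_8).
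\end{equation}
As $\epsilon,\omega\to0$, the rows $r_P/(\epsilon J)$ and $r_M/(2\omega J)$
tend to
\[
\bar r_P=(0,1;0),\qquad \bar r_M=(1,0;0).
\]
We claim that, with these limits in place of $r_P$ and $r_M$, the four rows of
our system are independent. The chord $u_t-u_{t'}$ has slope $t+t'$. The ten
chords joining $u_0=0,u_1,u_2,u_4,u_8$ have different slopes, so any two of
them are independent. There are four possibilities.

\begin{enumerate}
\item Both $P$ and $M$ occur, in case (a) or (b). The transverse parts of the
other two rows are different chords, and the claim follows.
\item Exactly one of $P,M$ occurs, in case (b). Modulo its row, each of the
other three has the form $(1;u_t)$ or $(0;u_t)$, and at least one has the
first form. Subtract that one from the others of the first form. This leaves
it together with two purely transverse rows, which are different chords.
\item Neither occurs, in case (b). The rows $r_L-r_W$ and $r_E$ span the
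transverse plane, and $r_W,r_B$ are independent modulo that plane.
\item Exactly one of $P,M$ occurs, in case (a). The second-order rows span the
same space as
\[
(0,0;u_2-u_1),\qquad (0,-1;u_4-u_1),\qquad (-1,0;u_8-u_4).
\]
With $\bar r_P$, the first two span all rows with zero first entry, and the
third lies outside that space. With $\bar r_M$, the first and third span all
rows with zero second entry, and the second lies outside that space.
\end{enumerate}

Still for $\epsilon=\omega=0$, the second-order equations at the origin are
affine in $v$ and have independent rows. They can thus be satisfied by a
finite change (\ref{var}), which preserves (\ref{choice}). In case (a) the
curvature terms cancel, so these equations are homogeneous in $\pd g$. We may
then multiply $\pd g$ by an arbitrarily small positive constant, which only
rescales the second-order rows.

Now choose $\phi_0(0)=y(o)$, and let $\pd\phi_0(0)$ depend analytically on
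$\epsilon$ so that (\ref{geps}) holds. Take $\omega=\epsilon\neq0$ small. By
the implicit function theorem the second-order equations at the origin still
have a solution $\pd g$, which tends to the previous one as $\epsilon\to0$. By
continuity and (\ref{rowsPM}) the four rows are independent. By (\ref{pull})
these data are realized by a quadratic polynomial $\phi_0$. Lemma \ref{CK}
with $C=\{0\}$ gives the chart, and the smallness statements follow on
shrinking its domain.
\end{proof}

For the prescriptions compared in \cite{ACV} the chart can be extended along a
whole geodesic segment, with the matter density as the common value.

\begin{theorem}\label{tube}
In an analytic space-time, every compact timelike geodesic segment without
self-intersections has a neighbourhood with an analytic chart in which
\begin{equation}\label{coop}
e_E=e_L=e_P=e_W=T_{\mu\nu}N^\mu N^\nu .
\end{equation}
Here $N$ is the unit normal of the slices $x^0=\mathrm{const}$. Both
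$g_{\mu\nu}-\eta_{\mu\nu}$ and $\pd_\rho g_{\mu\nu}$ can be made as small as
we please.
\end{theorem}

\begin{proof}
Let $y$ be Fermi coordinates, so that $\hat g=\eta$ and $\hat\Gamma=0$ on the
geodesic. Take $\omega=0$, let $C$ be the corresponding segment of the
$x^0$-axis, and put
\[
\phi_0^\alpha=S^\alpha{}_\mu\bigl(x^\mu+\tfrac12K^\mu_{ij}(x^0)x^ix^j\bigr),
\qquad S=\mathrm{diag}\bigl(1,1,1,(1+\epsilon)^{-1/2}\bigr).
\]
On $C$ we have (\ref{geps}), $\Gamma^\mu_{ij}=K^\mu_{ij}$ and
$\Gamma^\mu_{0\nu}=0$. Thus $\pd_ag_{00}=0$, but $\pd_kg_{ij}$ and
$p=2\Gamma_{0,aa}$ are still arbitrary. For $\epsilon=0$ a constant $K$
therefore gives $r_W,r_L,r_E$ the values (\ref{choice}).

The right side of (\ref{coop}) depends only on $\phi$ and $\pd\phi$, so it
does not contribute to the rows. On $C$, for $\epsilon=0$, it cancels the
curvature terms of $e_W,e_L,e_E$. These three equations are then homogeneous
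in $K$ and are the same at all points of $C$. As before, we solve them by a
constant change (\ref{var}), which alters only $K^\mu_{33}$, and then scale
$K$ down.

Since $C$ is compact, for small $\epsilon\ne0$ the implicit function theorem,
used as in Lemma \ref{CK}, gives a small analytic correction to
$K^\mu_{33}(x^0)$ which restores the three equations on $C$. The rows
$r_W,r_L,r_E,r_P$ are independent on $C$, by item 2 above and continuity.
Apply Lemma \ref{CK} and shrink the neighbourhood.
\end{proof}

In the chart of Theorem \ref{tube} the energy density vanishes wherever
$T_{\mu\nu}$ does, in five prescriptions at once (counting Tolman's). This is
what the Cooperstock hypothesis requires of the energy density, and it holds
also in the presence of gravitational waves.

\section{Generic Space-times}

Agreement of all six densities imposes five equations on four coordinate
functions. This alone does not exclude solutions, since the equations might be
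dependent, or become dependent in special charts. We therefore calculate their
rank as equations for the metric. In this section metrics and charts need only
be smooth.

Where $D=g_{11}g_{22}-g_{12}^2\neq0$, write
\begin{equation}
ds^2=m_{IK}dx^Idx^K+g_{ab}(dx^a+\beta^a_Idx^I)(dx^b+\beta^b_Kdx^K),
\qquad I,K\in\{0,3\}.
\end{equation}
The ten quantities $m_{IK},g_{ab},\beta^a_I$ parametrize the metric. Put
$Z_I=\pd_I-\beta_I^a\pd_a$. Then $J^2=-D\det m$ and
$g^{\alpha I}=m^{IK}Z_K^\alpha$, whence
\begin{equation}\label{minor}
J^2(g^{\alpha0}g^{33}-g^{\alpha3}g^{03})=-DZ_0^\alpha,
\qquad g_{0\alpha}Z_0^\alpha=m_{00}.
\end{equation}

\subsection{Energy Distribution}

Each density is linear in the second derivatives of the metric. Let $\sigma_X$
be the sum of the terms of $16\pi e_X$ which contain $\pd_3^2g_{\mu\nu}$, with
$\pd_3^2g_{\mu\nu}$ replaced by $\delta g_{\mu\nu}$. Put
$\chi=g_{0a}\delta\beta_0^a$. From Table \ref{tab} and (\ref{minor}),
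\begin{equation}\label{sigma}
\begin{aligned}
\sigma_L&=-\delta D,\qquad \sigma_B=-J^{-1}\delta D,\qquad
\sigma_W=-\delta g_{aa},\\
\sigma_E&=J^{-1}g_{0\alpha}\,\delta(DZ_0^\alpha)
=J^{-1}(m_{00}\,\delta D-D\chi),\\
\sigma_M&=-2DJ^{-1}Z_0^\alpha\,\delta g_{0\alpha}
=-2DJ^{-1}(\delta m_{00}+\chi),\\
\sigma_P&=\delta(\gd^{00}-\gd^{33})=\delta\bigl[DJ^{-1}(m_{00}-m_{33})\bigr].
\end{aligned}
\end{equation}

\begin{lemma}\label{rank}
Suppose that at a point $D\ne0$ and $g_{ab}$ is not a multiple of
$\delta_{ab}$. Then $\sigma_L$ and $\sigma_W$ are independent. If also
$(g_{01},g_{02})\neq0$ and $g^{03}\ne0$, then
$\sigma_L,\sigma_W,\sigma_E,\sigma_M,\sigma_P$ and $\delta J$ are independent.
\end{lemma}

\begin{proof}
The forms $\delta D$ and $\delta g_{aa}$ are proportional only if the cofactor
matrix of $g_{ab}$, and hence $g_{ab}$ itself, is a multiple of $\delta_{ab}$.
This proves the first statement. Under the further hypotheses $\chi\ne0$ and
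$m_{03}\neq0$. Since $J^2=D(m_{03}^2-m_{00}m_{33})$, the form $\delta J$
contains $\delta m_{03}$. Thus
\[
\delta D,\quad \delta g_{aa},\quad \chi,\quad \delta m_{00},\quad
\delta J,\quad \delta m_{33}
\]
are independent. By (\ref{sigma}), the forms
$\sigma_L,\sigma_W,\sigma_E,\sigma_M,\delta J,\sigma_P$ are obtained from them
by a triangular matrix with non-zero diagonal.
\end{proof}

\begin{theorem}\label{sharp}
There is a non-zero polynomial $\Pi$ in the metric components and their
derivatives of order at most $55$ with the following property. If the six
densities agree on an open set in some smooth chart, then $\Pi$ vanishes on
that set in every chart.
\end{theorem}

\begin{proof}
Let the densities agree in the chart $x$, and let $y=\phi(x)$ be any other
chart. By continuity it is enough to find, in each non-empty open subset $U$,
one point at which $\Pi$ vanishes on the jet of $\hat g$. After shrinking $U$
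we may assume that each of the closed conditions
\[
\text{(i) } g_{ij}\text{ is a multiple of }\delta_{ij},\qquad
\text{(ii) } g_{0i}=0,\qquad \text{(iii) } J=1
\]
holds either everywhere or nowhere on $U$. Fix a point of $U$. If (i) holds,
the metric is determined by five functions, namely $g_{0\mu}$ and $g_{11}$.

Suppose that (i) fails. The densities and the three conditions are invariant
under constant rotations of the $x^i$. The matrix $(g_{ij})$ has rank at least
two, so its cofactor matrix is non-zero. Hence, for all directions of the
$x^3$-axis outside a proper algebraic subset of the sphere, $D\neq0$ and
$g_{ab}$ is not a multiple of $\delta_{ab}$ at our point. If (ii) also fails,
the vectors $g_{0i}$ and $g^{0i}$ are both non-zero, and a generic direction
meets the remaining hypotheses of Lemma \ref{rank} too. Choose such a
direction. There are three cases.

\begin{enumerate}
\item (ii) holds. There are seven unknown components, and $\chi=0$,
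$m_{00}=g_{00}$. Use the two equations $e_W=e_L$ and $e_M=e_L$. The form
$\sigma_W-\sigma_L$ is non-zero and involves only $\delta g_{ab}$, while
$\sigma_M-\sigma_L$ contains $\delta g_{00}$. The rank is two.
\item (ii) and (iii) fail. Use the five equations $e_X=e_L$ for the ten
components. Since $\sigma_B-\sigma_L=(J^{-1}-1)\sigma_L$, their forms span a
space containing every $\sigma_X$. By Lemma \ref{rank} the rank is five.
\item (ii) fails and (iii) holds. Use $e_X=e_L$ for $X=E,W,P,M$, together with
$\pd_3^2J=0$. By Lemma \ref{rank} the rank is again five.
\end{enumerate}

In each case we can regard five components as free and solve for $\pd_3^2$ of
the remaining ones, of which there are at most five. Differentiate the solved
equations and use induction on the number of $x^3$-derivatives. The $k$-jet of
$g$ is then determined by the $k$-jets of the five free components, together
with those derivatives of the others which have order at most $k$ and contain
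$\pd_3$ at most once. The $k$-jet of $\hat g$ is in turn determined by that of
$g$ and the $(k+1)$-jet of $\phi$.

The $k$-jet of one function has $n_k=\binom{k+4}{4}$ entries. In all cases,
including (i), the $k$-jet of $\hat g$ therefore depends on at most
\begin{equation}
5n_k+10\binom{k+3}{3}+4n_{k+1}
=n_k\Bigl(9+\frac{40}{k+4}+\frac{16}{k+1}\Bigr)
\end{equation}
parameters. For $k=55$ this is less than $10n_k$, the dimension of the space
of $k$-jets of metrics.

There are finitely many such parametrizations, one for each case and each
choice of free components, and they do not depend on the space-time. They
involve only rational operations and the square root $J$, so they are
semialgebraic. A semialgebraic map does not increase dimension, and a
semialgebraic set has the same dimension as its Zariski closure
\cite[\S2.8]{BCR}. The union of their images thus lies in the zero set of a
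non-zero polynomial $\Pi$.
\end{proof}

The components of any metric near an event $o$ can be changed by arbitrarily
small polynomials so that $\Pi\neq0$ near $o$. For the resulting metric, which
is analytic if the original one was, no chart makes all six densities agree on
any open set near $o$. The number five in Theorem \ref{main}(a) is therefore
optimal.

The number four in Theorem \ref{main}(b) is optimal for every metric. The
$k$-jets at $o$ of five densities are smooth functions of the $(k+3)$-jet of
$\phi$, and $4n_{k+3}<5n_k$ for large $k$. Almost all choices of five
polynomials $F_X$ of degree $k$ are then unattainable.

\section{Black Plane and Black String Solutions}

Both solutions \cite{CZ,LZ} have the line element
\begin{equation}\label{black}
ds^2=-f\,dw^2+2\,dw\,dr+r^2d\theta_ad\theta_a,\qquad r>0,
\end{equation}
where $dw=dt+dr/f$. With $\alpha^2=-\Lambda/3$,
\begin{align*}
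\text{plane:}\quad
&f=\alpha^2r^2-\frac{4\pi M}{\alpha^2r}+\frac{4\pi^2Q^2}{r^2},
&&\theta_a=(\alpha x,\alpha y),\\
\text{string:}\quad
&f=\alpha^2r^2-\frac{4M}{\alpha r}+\frac{4Q^2}{\alpha^2r^2},
&&\theta_a=(\theta,\alpha z).
\end{align*}
These metrics are analytic, also across the horizons. By Theorem
\ref{main}(a), every event lies in a chart where the Einstein, Tolman and
M\o ller densities agree with one another and with any three of the other
four. The disagreement found in \cite{MA} can thus be removed locally.

If M\o ller's prescription is left out, there are explicit coordinates for all
$r>0$. Put
\begin{equation}\label{KS}
x^a=r\theta_a,\qquad \frac{x^3-x^0}{\sqrt2}=r,\qquad
\frac{x^3+x^0}{\sqrt2}=w-\tfrac12r\theta_a\theta_a .
\end{equation}
Substitution gives
$\eta_{\mu\nu}dx^\mu dx^\nu=2\,dw\,dr+r^2d\theta_ad\theta_a$, so that
\begin{equation}
g_{\mu\nu}=\eta_{\mu\nu}-f\,l_\mu l_\nu,\qquad l_\mu=\pd_\mu w .
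\end{equation}
The vector $l=\pd_r$ is a null gradient and hence geodesic. The Killing vector
$\tau=\pd_w=(\pd_0+\pd_3)/\sqrt2$ is a null translation of $\eta$, a
possibility familiar from the theory of Kerr-Schild metrics \cite{DKS}. For
the string, (\ref{KS}) is a chart on the universal cover. The identification
$\theta\to\theta+2\pi$ acts on it as a Lorentz transformation fixing $\tau$,
so the energy current associated with $\tau$ is single-valued.

\subsection{Energy Distribution}

For a Kerr-Schild metric with null geodesic $l$, in Cartesian coordinates of
$\eta$, the Einstein, Tolman, Landau-Lifshitz, Papapetrou and Weinberg
complexes all equal $T_\mu{}^\nu$, once the first index of the symmetric ones
is lowered with $\eta$. Their charges are the surface integrals of
$\lambda^{\mu\nu\rho}/16\pi$ \cite{GG,ACV}. Since $J=1$, the same is true of
the Bergmann-Thomson complex. In the chart (\ref{KS}) six prescriptions
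therefore agree in all components.

To find the common energy, insert $\gd^{\mu\nu}=\eta^{\mu\nu}+fl^\mu l^\nu$ in
(\ref{lambda}) and move indices with $\eta$. Using $\tau_\mu l^\mu=1$ and
$\pd_\mu l^\mu=2/r$, we get $l_\mu\lambda^{\mu\nu\rho}=0$ and
\[
\tau_\mu\lambda^{\mu\nu\rho}=\pd^\rho(fl^\nu)-\pd^\nu(fl^\rho)
+(\tau^\nu l^\rho-\tau^\rho l^\nu)(\pd_rf+2f/r).
\]
The $(w,r)$ component is the contraction with $l_\nu\tau_\rho$, which equals
$2f/r$. Multiplying by $-r^2/16\pi$, we find that the energy associated with
$\tau$ is $-rf/8\pi$ per unit area of the $\theta_a$-plane. For the black
plane, counting both sides, the energy per unit area of the $xy$-plane is
\begin{equation}
E=-\frac{\alpha^2rf}{4\pi}
=M+\frac{\pi\Lambda Q^2}{3r}-\frac{\Lambda^2r^3}{36\pi}.
\end{equation}
This is Halpern's expression \cite{Halpern}, now obtained in six
prescriptions. For a length $\ell$ of the black string,
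\begin{equation}
E=-\frac{\alpha\ell rf}{4}
=\ell\Bigl(M-\frac{Q^2}{\alpha r}-\frac{\alpha^3r^3}{4}\Bigr).
\end{equation}
The mass term is the expected $M\ell$, whereas the Einstein energy in the
coordinates of \cite{MA} has a mass term of magnitude $3M\ell/2$. Both
energies are proportional to $f$. They therefore vanish on every horizon,
including the extremal horizon of the black plane, for which \cite{MA} quotes
$3M/4$.

\section{Conclusion}

Agreement between energy distributions does not require symmetry or a
Kerr-Schild form. In every analytic space-time any five of the six classical
densities agree in suitable local coordinates, and M\o ller's density may be
among them. For a generic metric all six cannot agree. Five is thus the exact
number that can always be reconciled.

\medskip

This bears on Virbhadra's question. The existence of a local chart in which up
to five energy densities coincide says nothing special about an analytic
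space-time. The same caution applies to the Cooperstock hypothesis. Theorem
\ref{tube} realizes it locally for the energy density in every analytic
space-time, but Theorem \ref{main}(b) realizes any other analytic distribution
as well. Neither result implies that gravitational waves carry no energy to
infinity.

\medskip

Our existence theorems are local and assume analyticity. They concern the
energy density, while the Kerr-Schild theorem of \cite{ACV} covers all
components. The generic metrics of section 3 are not restricted by any matter
model. We have not decided whether Theorem \ref{main} holds for smooth
metrics, or whether some vacuum metric prevents the agreement of all six
densities.

\bigskip

\begin{center}
\textbf{\Large Appendix}\\[2mm]
\textbf{\large Higher Dimensions and their Energy Distribution}
\end{center}

In dimension $d\geq5$, define the densities by Table \ref{tab} with $d-1$
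spatial indices. Then \textit{all six agree in a suitable chart about any
event of any analytic space-time.}

To prove this, let $a,b$ run over the $d-2$ spatial directions other than
$x^3$. The cofactor matrix (\ref{cof}) acquires terms of degree three and
higher in $h$, which do not contribute to $e_L$ where $h=0$. Equations
(\ref{diffs}), (\ref{rows}) and (\ref{rowsPM}) are therefore unchanged. The
four transverse parts in (\ref{rows}) are now arbitrary points of
$\mathbb R^{d-2}$, and we choose them affinely independent. The five rows
\[
r_L-r_W,\quad r_B-r_W,\quad r_E-r_W,\quad \bar r_P,\quad \bar r_M
\]
are then independent. Construct $\phi_0$ as in the proof of Theorem
\ref{main}. Add $d-5$ equations of the form
$c_\alpha\pd_s^2(\phi^\alpha-\phi_0^\alpha)=0$, with constant covectors $c$
chosen to complete the rows to a basis. Lemma \ref{CK} holds with the same
proof for $d$ equations in $d$ unknowns, and it gives the chart. Four is thus
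the largest dimension in which the obstruction of Theorem \ref{sharp} occurs.

\end{document}
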